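\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb,url}
\usepackage[shortlabels]{enumitem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}

\theoremstyle{plain}
\newtheorem{question}{Question}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\pagestyle{plain}

\title{Hardness of membership for amplituhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
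We study the problem of deciding whether a point lies in the tree amplituhedron $\A_{n,k,m}(Z)$.
For $m=1,2,4$ it is solved by counting sign flips, and it has been open what should replace this rule for larger $m$.
We show that membership is NP-hard for every fixed $k\ge2$ when $m$ is part of the input.
So, unless $\NP=\coNP$, no family of efficiently checkable inequalities describes all amplituhedra.
We also prove, without any complexity assumption, that for $m\ge9$ the algebraic boundary of $\A_{m+4,2,m}(Z)$ passes through its interior.
The hard instances are chains of hollow blocks, whose equations resemble those with which Olarte characterized total non-negativity for flags of rank $(1,n-1)$.
They also give fibers of the amplituhedron map with exponentially many connected components.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Z$ be a real $n\times(k+m)$ matrix whose maximal minors are positive.
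The amplituhedron of Arkani-Hamed and Trnka \cite{AHT} is the image of the totally non-negative Grassmannian under multiplication by $Z$,
\[
\A_{n,k,m}(Z)=\{VZ\mid V\in\Gr_{\ge0}(k,n)\}\subseteq\Gr(k,k+m).
\]
For $k=1$ it is a cyclic polytope, and for $m=4$ it encodes scattering amplitudes.
This definition is the analogue of giving a polytope by its vertices.
A basic problem is to find the other description, a list of conditions on a point $Y$ that decides whether $Y$ is in the amplituhedron.

Arkani-Hamed, Thomas and Trnka \cite{AHTT} proposed such a list for every $m$.
It uses the twistor coordinates $\langle Yi_1\dots i_m\rangle$, which are the determinants obtained by stacking a basis of $Y$ on $m$ rows of $Z$.
For even $m$ it asks that the coordinates $\langle Y\,i_1\,i_1{+}1\,i_2\,i_2{+}1\dots\rangle$ have prescribed signs, and that the sequence $\langle Y\,1\dots(m{-}1)\,i\rangle$ flips sign exactly $k$ times.
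The sign-flip description was proved for $m=1$ by Karp and Williams \cite{KW}, for $m=2$ by Parisi, Sherman-Bennett and Williams \cite{PSW}, and for $m=4$ by Galashin \cite{Gal}; see also \cite{ELT}.
Much more is now known for these values of $m$.
For example, the $m=2$ amplituhedron is a positive geometry \cite{KPS} and the $m=4$ amplituhedron is a ball \cite{Lam}.

For $m>4$ there are further facets, of higher degree in the twistor coordinates, and the original rule fails.
The overview \cite{Map} records this, and lists as open the problems of finding all the facets and of finding a replacement for the sign-flip description.
Our main result is that there is no efficient replacement valid for all $m$, unless $\mathrm P=\NP$.
We write $\A^\circ_{n,k,m}(Z)$ for the image of the totally positive Grassmannian, an open subset of the amplituhedron.

\begin{theorem}\label{thm:main}
Let $n$, an even number $m$, and rational matrices $Z$ and $Y$ be given as input.
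\begin{enumerate}[1.]
\item It is NP-hard to distinguish the case $Y\in\A^\circ_{n,2,m}(Z)$ from the case $Y\notin\A_{n,2,m}(Z)$.
\item For every fixed $k\ge2$, it is NP-hard to decide whether $Y\in\A_{n,k,m}(Z)$.
\end{enumerate}
\end{theorem}

The range of $k$ is optimal, because for $k=1$ membership is a linear program.
Moreover, $m$ has to grow: if both $k$ and $m$ are fixed, the problem can be solved in polynomial time (Remark \ref{rem:fixed}).

A list of inequalities may be useful even when it is exponentially long, as are the facets of a cyclic polytope and the conditions of \cite{AHTT}.
What matters is that a violated condition can be named and checked quickly.
Theorem \ref{thm:main} excludes this too, by the argument that Karp and Papadimitriou \cite{KP} used for the polytopes of combinatorial optimization.

\begin{corollary}\label{cor:conp}
Suppose that $\NP\ne\coNP$.
Then there is no family of conditions on pairs $(Z,Y)$ with the following properties.
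\begin{enumerate}[(a)]
\item All the conditions hold when $Y\in\A^\circ_{n,2,m}(Z)$.
\item Some condition fails when $Y\notin\A_{n,2,m}(Z)$.
\item Each condition has a name of polynomial length, and for rational $(Z,Y)$ one can check in polynomial time that a string names a condition that fails.
\end{enumerate}
\end{corollary}

Our second result needs no complexity assumption and applies to each large $m$ separately.
A description in the style of \cite{AHTT} has two ingredients.
Some polynomials are required not to vanish, and a winding number or a count of sign flips then selects connected components of the resulting open set.
We show that no choice of polynomials works, whatever their number and degree.

\begin{theorem}[Theorem \ref{thm:through}]\label{thm:chamber}
Let $m\ge9$ and let $Z$ be any positive $(m+4)\times(m+2)$ matrix.
There is no homogeneous polynomial $F$ in the Pl\"ucker coordinates such that the interior of $\A_{m+4,2,m}(Z)$ is a union of connected components of $\{F\ne0\}$.
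\end{theorem}

Our construction has a parallel in Olarte's study of positivity for partial flags \cite{Ola}.
He calls a flag \emph{hollow} if it consists of a line and a hyperplane.
Such a flag has a single incidence relation, whose terms $\lambda_t$ he calls lambda-values.
He shows that the tropical flag is totally non-negative exactly when these can be written as $\lambda_t=x_{t-1}\oplus x_t$ \cite[Lemma 8.1, Theorem 8.2]{Ola}, and he approaches general flags through their hollow minors.
He also observes that the answer depends on the sizes of the $\lambda_t$ and not only on the combinatorial type of the flag \cite[Example 5.2]{Ola}.

We borrow his terms for equations of a similar form, with vectors in the plane as unknowns.
A \emph{hollow block} is a run of columns $x_0,\dots,x_c$ with prescribed sums $\lambda_t=x_{t-1}+x_t$.
Inside one block, positivity of adjacent minors is a linear condition, and the sizes of the $\lambda_t$ let us position the resulting inequalities.
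Two adjacent blocks interact through one quadratic inequality.
We tune them to form a switch with two optimal states, and a chain of switches encodes \textsc{Subset Sum}.
The chain also has the following geometric consequence.

\begin{corollary}\label{cor:fibers}
For every $r\ge2$ there is a positive matrix $Z$ such that the map $\Gr_{\ge0}(2,8r+6)\to\A_{8r+6,2,6r+4}(Z)$ has a fiber with at least $\binom{r}{\lfloor r/2\rfloor}$ connected components.
\end{corollary}

The closest earlier work on fibers is that of Mohammadi, Monin and Parisi \cite{MMP}, who showed that for even $m$ and $n=k+m+1$ they are polytopes.
A single block is a degenerate instance of that situation.
Forcing a variable to take one of two values by means of a non-convex function is a classical device \cite{Sah}.
We know of no earlier hardness result for amplituhedra.

Sections \ref{sec:notation} and \ref{sec:background} fix notation and reduce the problem to matrices $Z$ with non-negative minors.
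Hollow blocks are introduced in Section \ref{sec:blocks} and switches in Section \ref{sec:switch}.
Section \ref{sec:hard} contains the reduction for $k=2$ and the two corollaries.
Theorem \ref{thm:chamber} is proved in Section \ref{sec:through}.
In Section \ref{sec:rank} we pass to arbitrary $k$ and state what remains open.

\section{Notation}\label{sec:notation}

We keep these conventions.
\begin{itemize}
\item $[n]=\{1,\dots,n\}$, and $e_1,\dots,e_n$ is the standard basis of $\RR^n$.
\item A matrix of full rank is \emph{positive} if all its maximal minors are positive, and \emph{non-negative} if they are all non-negative.
\item $\Gr_{>0}(k,n)$ and $\Gr_{\ge0}(k,n)$ consist of the row spans of positive and of non-negative $k\times n$ matrices. We call these subspaces positive and non-negative.
\item We use the same letter for a matrix $Y$ and its row span when no confusion can arise.
\item $\alt(u)$ is the vector with entries $(-1)^tu_t$.
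\item The \emph{slope} of a vector $(y,y')\in\RR^2$ with $y>0$ is $y'/y$.
\end{itemize}

\section{Background on amplituhedra}\label{sec:background}

\subsection{Total positivity}
We need three standard facts. For the first two see \cite{GK,Kar}.
\begin{enumerate}[(F1)]
\item A subspace $V$ is non-negative if and only if $\alt(V^\perp)$ is non-negative. The same holds for positive subspaces.
\item A vector in a non-negative subspace of dimension $d$ has at most $d-1$ sign changes. A non-zero vector orthogonal to a positive subspace of dimension $d$ has at least $d$ sign changes. Zeros are ignored in both counts.
\item A matrix with two rows is positive if and only if its columns lie in an open half-plane bounded by a line through the origin and its adjacent minors are positive.
\end{enumerate}

\subsection{Fibers}
Let $Z$ be positive and let $Y\in\Gr(k,k+m)$. Put
\[
K=\{u\in\RR^n\mid uZ=0\},\qquad N_Y=\{u\in\RR^n\mid uZ\in Y\}.
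\]
By (F2), a non-negative subspace of dimension $k$ meets $K$ only in $0$.
Hence the fiber over $Y$ is the set of non-negative $k$-dimensional subspaces of $N_Y$.
Once a matrix for $Y$ is fixed, each point of the fiber is the row span of a unique matrix $C$ with $CZ=Y$.
The maximal minors of $C$ are all non-negative or all non-positive.
Since $C\mapsto CZ$ is an open map, $\A^\circ_{n,k,m}(Z)$ is open. It is dense in $\A_{n,k,m}(Z)$.

\subsection{Degenerate data}
Our instances are easiest to write with a matrix $Z_0$ that is only non-negative.
We make it positive with the classical Gaussian kernel
\[
G_\delta=\big(\delta^{(s-t)^2}\big)_{s,t\in[n]},\qquad 0<\delta<1.
\]
All minors of $G_\delta$ are positive, because rescaling its rows and columns gives the Vandermonde matrix with increasing nodes $\delta^{-2s}$.

\begin{lemma}\label{lem:smooth}
Let $Z_0$ be a non-negative $n\times(m+2)$ matrix, let $Y$ be a $2\times(m+2)$ matrix of rank $2$, and put $Z=G_\delta Z_0$.
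\begin{enumerate}[1.]
\item The matrix $Z$ is positive.
\item If $C$ represents a point in the fiber over $Y$ and $CZ=Y$, then $C'=CG_\delta$ satisfies $C'Z_0=Y$, and its minors are all positive or all negative.
\item Suppose that $C'Z_0=Y$, that the entries of $C'$ have absolute value at most $2^\beta$, and that its minors are at least $2^{-\beta}$, where $\beta\ge0$.
If $\delta\le2^{-3\beta}/(16n)$, then $C'G_\delta^{-1}$ is positive, so $Y\in\A^\circ_{n,2,m}(Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two parts follow from the Cauchy--Binet formula.
For the third, $G_\delta-I$ has norm at most $n\delta\le1/2$ in the maximum column sum norm, so $G_\delta^{-1}-I$ has norm at most $2n\delta$.
Thus multiplying by $G_\delta^{-1}$ changes each entry of $C'$ by at most $e=2n\delta\,2^\beta\le2^\beta$.
It changes each minor by at most $6\cdot2^\beta e<2^{-\beta}$.
\end{proof}

\section{Hollow blocks}\label{sec:blocks}

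We first record an analogue of Olarte's criterion for amplituhedra with $k=2$.
It gives an exact description by sign flips, at the price of one existential quantifier.

\begin{proposition}\label{prop:criterion}
A point $Y$ lies in $\A^\circ_{n,2,m}(Z)$ if and only if there is a vector $v\in N_Y$ with positive entries such that, for every non-zero $g\in N_Y^\perp$, the partial sums
\[
x_t=v_1g_1+\dots+v_tg_t,\qquad t\in[n-1],
\]
take both signs.
\end{proposition}
\begin{proof}
By (F3), the positive planes are those with a basis $v,v'$ such that $v$ has positive entries and the ratios $s_t=v'_t/v_t$ increase strictly.
Fix such a $v$ in $N_Y$.
For $g\in N_Y^\perp$ we have $\sum_tv_tg_t=0$, so summation by parts gives
\[
\langle g,v'\rangle=-\sum_{t=1}^{n-1}x_t(s_{t+1}-s_t).
\]
Therefore a suitable $v'\in N_Y$ exists if and only if the space of all sequences $(x_t)$ is orthogonal to a vector with positive entries.
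By Stiemke's lemma, this happens exactly when that space contains no non-zero sequence of constant weak sign.
Finally, the map $g\mapsto(x_t)$ is injective.
\end{proof}

When $g$ alternates in sign, the line spanned by $v$ and the hyperplane $g^\perp$ form a Pl\"ucker positive hollow flag.
Its lambda-values are the numbers $|v_tg_t|$, and the $x_t$ are, up to alternating signs, the variables of \cite[Lemma 8.1]{Ola}.
For a given $v$ the condition is a linear program, so all the difficulty lies in the choice of $v$.
To control that choice we prescribe lambda-values for both rows at once.

\begin{definition}\label{def:block}
A \emph{hollow block} with \emph{lambda-values} $\lambda_1,\dots,\lambda_c\in\RR^2$ is a sequence of consecutive columns $x_0,\dots,x_c$ of a matrix with two rows, subject to
\begin{equation}\label{eq:block}
x_{t-1}+x_t=\lambda_t\qquad\text{for }t\in[c].
\end{equation}
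\end{definition}

Any one column of a block determines the others. Moreover,
\begin{equation}\label{eq:linear}
\det(x_{t-1},x_t)=\det(\lambda_t,x_t)=\det(x_{t-1},\lambda_t).
\end{equation}
So each adjacent minor inside a block is an affine function of that one column.
The next lemma shows that a chain of blocks, together with two equations linking them, defines a fiber of a degenerate amplituhedron.

\begin{lemma}\label{lem:chain}
Partition $[n]$ into consecutive intervals $I_0,\dots,I_h$, and choose $\tau_j\in I_j$ such that $j+\tau_j$ is odd for every $j$.
Let $(\alpha_j)$ and $(\alpha'_j)$ be the rows of a non-negative $2\times(h+1)$ matrix.
Consider the following linear forms in $c\in\RR^n$:
\begin{itemize}
\item the sums $c_t+c_{t+1}$, where $t$ and $t+1$ lie in the same interval;
\item the two forms $\sum_j\alpha_jc_{\tau_j}$ and $\sum_j\alpha'_jc_{\tau_j}$.
\end{itemize}
After possibly changing the sign of one form, they are the columns of a non-negative $n\times(n-h+1)$ matrix.
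\end{lemma}
\begin{proof}
The sums vanish on $c$ exactly when $c_t=(-1)^t\phi_j$ for $t\in I_j$, for some $\phi\in\RR^{h+1}$.
By the parity assumption, the last two forms then vanish exactly when $\alt(\phi)$ is orthogonal to $\alpha$ and $\alpha'$.
By (F1), these $\phi$ form a non-negative subspace of dimension $h-1$.
Repeating a coordinate preserves non-negativity.
So if $K_0$ is the common kernel of all the forms, then $\alt(K_0)$ is non-negative of dimension $h-1$.
There are $n-h+1$ forms, so they are a basis of $K_0^\perp$, which is non-negative by (F1).
\end{proof}

\section{A switch made of two blocks}\label{sec:switch}

Fix a basis $f,f'$ of $\RR^2$ with $\det(f,f')>0$, and write $[P,Q]=Pf+Qf'$.

\begin{definition}
A \emph{switch} is a pair of consecutive hollow blocks with four columns each, whose lambda-values are
\[
[12,-4],\ [6,0],\ [2,1]\qquad\text{and}\qquad[2,3],\ [1,3],\ [0,2].
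\]
Let $U=[p,q]$ be the last column of the first block and let $U'=[p',q']$ be the first column of the second.
The \emph{state} of the switch is $(p,q,p',q')$, and its \emph{defect} is
\[
D=2p-3q+7p'+2q'-8.
\]
\end{definition}

In the basis $f,f'$ the eight columns of a switch are
\begin{equation}\label{eq:switch}
\begin{pmatrix}
8-p&4+p&2-p&p&p'&2-p'&p'-1&1-p'\\
-3-q&q-1&1-q&q&q'&3-q'&q'&2-q'
\end{pmatrix}.
\end{equation}
By \eqref{eq:linear}, the seven adjacent minors of this matrix are
\begin{equation}\label{eq:minors}
\begin{gathered}
4+4p+12q,\qquad6(1-q),\qquad2q-p,\qquad pq'-qp',\\
3p'-2q',\qquad3-3p'+q',\qquad2(p'-1).
\end{gathered}
\end{equation}
Only the fourth, which joins the two blocks, is not affine.
We single out two states of defect zero:
\[
\mathsf{off}=(0,0,1,\tfrac12),\qquad\mathsf{on}=(1,1,1,1).
\]
Distances between states are measured in the maximum norm.

\begin{lemma}\label{lem:two}
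Suppose that the matrix \eqref{eq:switch} is positive. Then $D>0$.
If moreover $D\le\epsilon^2$ with $0<\epsilon\le1/10$, then the state is within $3\epsilon$ of $\mathsf{off}$ or of $\mathsf{on}$.
\end{lemma}
\begin{proof}
The vector $[0,2]$ is the sum of the last two columns, so $\det(U,[0,2])>0$, that is, $p>0$.
Put $s=q/p$.
From \eqref{eq:minors} we get $s>1/2$, $0<q<1$, $p'>1$ and $q'>sp'>s$.
Using $q=ps$, one checks that
\begin{equation}\label{eq:defect}
D=2p(s-1)^2+(1-q)(2s-1)+2(q'-s)+7(p'-1).
\end{equation}
All four terms are non-negative and the last is positive, so $D>0$.

Now let $D\le\epsilon^2$, so that each term is at most $\epsilon^2$.
In particular $p'-1\le\epsilon^2$ and $q'-s\le\epsilon^2$.

If $s\le3/4$, the first term gives $q<p\le8\epsilon^2\le\epsilon$.
The second then gives $s-1/2\le\epsilon^2$.
So the state is within $\epsilon$ of $\mathsf{off}$.

If $s>3/4$, the second term gives $1-q\le2\epsilon^2$.
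The first term equals $2q(s-1)^2/s$, so $(s-1)^2/s\le\epsilon^2$.
This forces $s\le4$, and hence $|s-1|\le2\epsilon$.
It follows that $|q'-1|\le3\epsilon$ and $|p-1|=|q-s|/s\le3\epsilon$.
So the state is within $3\epsilon$ of $\mathsf{on}$.
\end{proof}

Both states can be approached by positive switches.

\begin{lemma}\label{lem:witness}
Let $0<\nu\le1/100$, and consider the states
\[
\mathsf{off}_\nu=(2\nu,\ \nu+\nu^2,\ 1+\nu,\ \tfrac12+2\nu),\qquad
\mathsf{on}_\nu=(1,\ 1-\nu,\ 1+\nu,\ 1+\nu).
\]
In either state all the minors \eqref{eq:minors} are positive.
Every column $[P,Q]$ satisfies $P+Q>0$ and $-7/5<Q/(P+Q)<6/5$.
\end{lemma}
\begin{proof}
The last six minors in \eqref{eq:minors} are
\[
\begin{array}{lllllll}
\mathsf{off}_\nu:&6(1-\nu-\nu^2),&2\nu^2,&\nu^2(2-\nu),&2-\nu,&\tfrac12-\nu,&2\nu,\\[2pt]
\mathsf{on}_\nu:&6\nu,&1-2\nu,&\nu(1+\nu),&1+\nu,&1-2\nu,&2\nu,
\end{array}
\]
and the first one is clearly positive.
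The inequality $P+Q>0$ is read off from \eqref{eq:switch}.
Hence $Q/(P+Q)$ increases along the columns.
For the first column it is at least $-4/3$, and for the last it is at most $(1-\nu)/(1-2\nu)$.
\end{proof}

\section{Hardness in rank two}\label{sec:hard}

The problem \textsc{Subset Sum} asks, given positive integers $b_1,\dots,b_r$ and an integer $T$, whether $b(S):=\sum_{i\in S}b_i$ equals $T$ for some $S\subseteq[r]$.
It is NP-complete \cite{Karp72}.
Put $B=b([r])$ and assume that $0\le T\le B$.

\subsection{The system}
Switch $i\in[r]$ will use the basis
\[
f_i=(1,20i),\qquad f_i'=(1,20i+5),
\]
and the constants
\[
\theta_i=20i+2,\qquad\theta_i'=20i+7,\qquad a_i=\frac{b_i}{2\theta_i+\theta_i'/2}.
\]
Note that $a_i(\theta_i+\theta_i')\le b_i$ and that $A:=\sum_ia_i\le B/57$. We also set
\[
\epsilon=\frac1{50B},\qquad\eta=\frac{\epsilon^2}{2}\min_ia_i,\qquad R=200rB,\qquad E_0=\frac32\sum_ia_i\theta_i',
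\]
\[
T_1=E_0+T+\eta,\qquad T_2=E_0+T-8A-\eta.
\]

Let $n=8r+6$. We impose the following equations on a $2\times n$ matrix $C$ with columns $c_1,\dots,c_n$.
\begin{enumerate}[(S1)]
\item The columns $c_1,c_2$ form a block with lambda-value $(2R,0)$.
\item For $i\in[r]$, the columns $c_{8i-5},\dots,c_{8i+2}$ form a switch for the basis $f_i,f_i'$. Its middle columns are $U_i=c_{8i-2}$ and $U_i'=c_{8i-1}$.
\item The last four columns form a block with lambda-values $(1,2R)$, $(0,2R)$ and $(-1,2R)$.
\item The blocks are linked by
\[
c_1+\sum_ia_i(U_i+U_i')=(R,T_2),\qquad
c_{8r+4}+\sum_ia_i(\theta_iU_i+\theta_i'U_i')=(T_1,R).
\]
\end{enumerate}

There are $2r+2$ blocks $I_0,\dots,I_{2r+1}$.
The columns that occur in (S4) have indices
\[
\tau_0=1,\qquad\tau_{2i-1}=8i-2,\qquad\tau_{2i}=8i-1,\qquad\tau_{2r+1}=8r+4,
\]
so $j+\tau_j$ is always odd.
Their pairs of coefficients in (S4) are
\[
(1,0),\quad a_1(1,\theta_1),\quad a_1(1,\theta_1'),\quad\dots,\quad a_r(1,\theta_r'),\quad(0,1),
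\]
and these form a positive matrix.
By Lemma \ref{lem:chain}, the system (S1)--(S4) can be written as
\begin{equation}\label{eq:system}
CZ_0=Y,
\end{equation}
where $Z_0$ is a non-negative $n\times(m+2)$ matrix and $m=6r+4$.
The matrix $Y$ has rank $2$, by (S1) and (S3).
Both matrices are rational and can be computed in polynomial time.

Any choice of states $(p_i,q_i,p_i',q_i')$ for the switches extends to a unique solution of \eqref{eq:system}.
For this solution write
\[
\sum_ia_i(U_i+U_i')=(H,E_2),\qquad\sum_ia_i(\theta_iU_i+\theta_i'U_i')=(E_1,H').
\]
Explicitly,
\begin{align*}
E_1&=\sum_ia_i\big(\theta_i(p_i+q_i)+\theta_i'(p_i'+q_i')\big),\\
E_2&=\sum_ia_i\big(20i\,(p_i+p_i')+(20i+5)(q_i+q_i')\big).
\end{align*}
The constants were chosen so that the defects $D_i$ of the switches satisfy
\begin{equation}\label{eq:difference}
E_1-E_2=8A+\sum_ia_iD_i.
\end{equation}

Switch $i$ contributes $\frac32a_i\theta_i'$ to $E_1$ when it is off, and $b_i$ more when it is on.
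So if the states are within $\rho$ of $\mathsf{on}$ for $i\in S$ and within $\rho$ of $\mathsf{off}$ for $i\notin S$, then
\begin{equation}\label{eq:sum}
|E_1-E_0-b(S)|\le2\rho B.
\end{equation}

Finally, put $\zeta_1=T_1-E_1$ and $\zeta_2=E_2-T_2$. The first and last blocks are
\begin{equation}\label{eq:ends}
\begin{pmatrix}R-H&R+H\\-\zeta_2&\zeta_2\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}1-\zeta_1&\zeta_1&-\zeta_1&\zeta_1-1\\R+H'&R-H'&R+H'&R-H'\end{pmatrix}.
\end{equation}
The minor of the first block is $2R\zeta_2$. The adjacent minors of the last block are
\[
R-H'-2R\zeta_1,\qquad2R\zeta_1,\qquad R+H'-2R\zeta_1.
\]

\subsection{Its positive solutions}

\begin{proposition}\label{prop:sound}
Let $C$ be a solution of \eqref{eq:system} whose minors are all positive or all negative.
Then there is $S\subseteq[r]$ with $b(S)=T$ such that switch $i$ is within $3\epsilon$ of $\mathsf{on}$ for $i\in S$ and within $3\epsilon$ of $\mathsf{off}$ for $i\notin S$.
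\end{proposition}
\begin{proof}
The determinant of $c_1+c_2=(2R,0)$ and $c_{8r+4}+c_{8r+5}=(0,2R)$ is positive, and it is a sum of four minors of $C$.
So $C$ is positive.
By \eqref{eq:ends} we have $\zeta_1,\zeta_2>0$, and by Lemma \ref{lem:two} all the defects are positive.
Equation \eqref{eq:difference} can be rewritten as
\begin{equation}\label{eq:budget}
\zeta_1+\zeta_2+\sum_ia_iD_i=2\eta.
\end{equation}
Hence $D_i<2\eta/a_i\le\epsilon^2$ for all $i$, and Lemma \ref{lem:two} places every switch within $3\epsilon$ of $\mathsf{on}$ or $\mathsf{off}$.
Let $S$ be the set of switches that are close to $\mathsf{on}$.

By \eqref{eq:budget} we also have $0<\zeta_1<2\eta$, which says that $|E_1-E_0-T|<\eta$.
Together with \eqref{eq:sum} this gives
\[
|b(S)-T|<\eta+6\epsilon B<1.
\]
Both numbers are integers, so they are equal.
\end{proof}

\begin{proposition}\label{prop:complete}
Suppose that $b(S)=T$, and put $\nu=\eta/(10B)$.
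Let $C_S$ be the solution of \eqref{eq:system} in which switch $i$ has state $\mathsf{on}_\nu$ for $i\in S$ and $\mathsf{off}_\nu$ for $i\notin S$.
Then $C_S$ is positive.
\end{proposition}
\begin{proof}
The states are within $2\nu$ of $\mathsf{on}$ and $\mathsf{off}$, so $0<D_i\le28\nu$.
By \eqref{eq:sum} we have $|\zeta_1-\eta|\le4\nu B=2\eta/5$.
Moreover $\sum_ia_iD_i\le28\nu A<\eta/10$.
The identity \eqref{eq:budget} holds for every solution, so $0<\zeta_1,\zeta_2<2\eta<1/8$.

In each switch $0<p_i+q_i\le3$ and $0<p_i'+q_i'\le3$, and all four coordinates are positive.
Hence
\[
0<H\le6A<B,\qquad0<H'\le3(20r+5)B\le R/2.
\]
It follows that the adjacent minors within the two blocks in \eqref{eq:ends} are positive.

The vector $Pf_i+Qf_i'$ has first coordinate $P+Q$ and slope $20i+5Q/(P+Q)$.
By Lemma \ref{lem:witness}, the columns of switch $i$ have positive first coordinate, and their slopes increase and lie between $20i-7$ and $20i+6$.
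These ranges are disjoint for different $i$.
The column $c_2$ has slope less than $1$, and $c_{8r+3}$ has slope greater than $R>20r+6$.
So all adjacent minors of $C_S$ are positive.
Every column has a positive sum of coordinates, and (F3) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 1]
The entries of the matrices $C_S$ are rational numbers whose bit length is bounded by a polynomial in the size of the instance, uniformly in $S$.
Their minors are positive rational numbers with the same property.
So, without knowing $S$, we can compute a polynomially bounded integer $\beta$ for which every $C_S$ satisfies the hypotheses of Lemma \ref{lem:smooth}.3.
Put $\delta=2^{-3\beta}/(16n)$ and $Z=G_\delta Z_0$.
This is a positive rational matrix that can be computed in polynomial time.

If the instance has a solution, then $Y\in\A^\circ_{n,2,m}(Z)$ by Proposition \ref{prop:complete} and Lemma \ref{lem:smooth}.3.
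If $Y\in\A_{n,2,m}(Z)$, then the instance has a solution by Lemma \ref{lem:smooth}.2 and Proposition \ref{prop:sound}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conp}]
Apply such a family to the pair $(Z,Y)$ just constructed.
Some condition fails if and only if the instance of \textsc{Subset Sum} has no solution, and the name of that condition is a certificate.
So an NP-complete problem would lie in $\coNP$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fibers}]
Take $b_1=\dots=b_r=1$ and $T=\lfloor r/2\rfloor$.
To a point $C$ of the fiber over $Y$ associate the set $S$ that Proposition \ref{prop:sound} gives for $CG_\delta$.
The $3\epsilon$-neighborhoods of $\mathsf{on}$ and $\mathsf{off}$ are at positive distance, so $S$ is locally constant on the fiber.
Every set $S$ of size $T$ occurs, namely at $C_SG_\delta^{-1}$.
\end{proof}

\section{Boundaries that pass through the interior}\label{sec:through}

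We now fix $m$ and allow any positive $Z$.
The blocks in this section have just two columns, and we place them where the columns of $C$ are parallel.

\begin{theorem}\label{thm:through}
Let $m\ge9$, let $Z$ be positive, and put $\A=\A_{m+4,2,m}(Z)$.
Every homogeneous polynomial in the Pl\"ucker coordinates that vanishes on the boundary of $\A$ also vanishes at an interior point of $\A$.
\end{theorem}

This implies Theorem \ref{thm:chamber}.
Indeed, $\A$ is the closure of its interior.
If the interior were a union of components of $\{F\ne0\}$, then $F$ would vanish on the boundary of $\A$ and at no interior point.

\begin{proof}
Let $n=m+4\ge13$.
By (F1), the plane $K$ is the row span of a matrix $\xi$ with columns $(-1)^tw_t$, where $(w_1,\dots,w_n)$ is a positive $2\times n$ matrix.
If $CZ$ has rank $2$, every point in the fiber over $CZ$ is the row span of $C+M\xi$ for a unique $2\times2$ matrix $M$.

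Put $(t_0,\dots,t_4)=(1,4,7,10,12)$, and let $\Delta_j$ be the minor on the columns $t_j,t_j+1$.
Let $\mathcal S$ be the set of $2\times n$ matrices for which these five minors vanish and all other minors are positive.
The lengths and angles of the columns parametrize $\mathcal S$ analytically by a convex open set.
We will show that a non-empty open subset of $\mathcal S$ maps into the boundary of $\A$, while some point of $\mathcal S$ maps into the interior.
A polynomial that vanishes on the boundary then vanishes on the whole image of $\mathcal S$, which proves the theorem.

\emph{Step 1: five linear forms.}
Let $\lambda_j=w_{t_j}+w_{t_j+1}$.
If the columns $t_j$ and $t_j+1$ of $C$ both equal $d_j$, then the linear part of $\Delta_j(C+M\xi)$ is
\[
L_j(M)=(-1)^{t_j+1}\det(d_j,M\lambda_j).
\]
The matrix $(\lambda_0,\dots,\lambda_3)$ is positive.
By (F1) there is a positive matrix $(d_0,\dots,d_3)$ with $\sum_{j=0}^3(-1)^jd_j\otimes\lambda_j=0$.
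For this choice $L_0+L_1+L_2+L_3=0$.

The forms $L_1,L_2,L_3$ are independent, since a combination of two of the tensors $d_j\otimes\lambda_j$ with non-zero coefficients has rank $2$.
Let $M_0$ span their common kernel, so that $M_0\lambda_j$ is a multiple of $d_j$ for $0\le j\le3$.
A matrix of rank one would send at least three of these $\lambda_j$ to non-zero parallel vectors, so $M_0$ is invertible.
Choose $d_4$ not parallel to $M_0\lambda_4$ and such that $(d_0,\dots,d_4)$ is positive.
Then $L_4(M_0)\ne0$, and $L_1,\dots,L_4$ form a basis of the linear forms in $M$.

Now replace $d_0$ by $d_0+\sigma d_1$ for a small $\sigma\ne0$.
The five forms satisfy a unique relation
\[
L_0+y_1L_1+y_2L_2+y_3L_3+y_4L_4=0,
\]
in which $y_1,y_2,y_3$ are close to $1$.
Evaluating at $M_0$ gives $y_4L_4(M_0)=-\sigma\det(d_1,M_0\lambda_0)\ne0$.
So we can give $y_4$ either sign.

\emph{Step 2: an interior point.}
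Take $y_4<0$, and complete the five pairs of columns to a matrix $C\in\mathcal S$.
The only relation among the $L_j$ has coefficients of both signs.
By Gordan's lemma there is an $M$ with $L_j(M)>0$ for all $j$.
Then $C+\mu M\xi$ is positive for small $\mu>0$, so $CZ$ is an interior point of $\A$.

\emph{Step 3: boundary points.}
Take $y_4>0$, and complete the pairs to a matrix in $\mathcal S$.
Let $C^0$ be obtained from it by replacing the columns $3$, $6$ and $9$ by zero.
We claim that the fiber over $C^0Z$ is a single point.

Let $C^0+M\xi$ represent a point of this fiber, with columns $v_t$, and suppose that $M\ne0$.
There are positive numbers with $\gamma_3w_3-\gamma_6w_6+\gamma_9w_9=0$, and therefore
\[
\gamma_3v_3+\gamma_6v_6+\gamma_9v_9=0.
\]
These three columns are not all zero. Let $v_s$ be the first one that is not.
Take the determinant of the relation with $v_1$, with $v_s$ and with $v_n$.
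Each time the terms have the same weak sign, so they all vanish.
Thus $v_1,v_3,v_6,v_9,v_n$ all lie on the line spanned by $v_s$.
Let $\psi\ne0$ be a linear form vanishing on this line.
Then $\psi Mw_3=\psi Mw_6=0$, so $\psi M=0$.
It follows that $\psi$ vanishes on the first and last columns of $C^0$.
These are independent, a contradiction that proves the claim.

By compactness of $\Gr_{\ge0}(2,n)$, if $C$ is close to $C^0$ then every point $C+M\xi$ of the fiber over $CZ$ has $M$ close to $0$.
In particular, its minors are non-negative rather than non-positive.
Since all $y_j$ are positive and the $L_j$ span, there is $\kappa>0$ with $\min_jL_j(M)\le-2\kappa\|M\|$ for all $M$.
Hence there is a neighborhood $\mathcal O$ of $C^0$ such that, for $C\in\mathcal O$, every point of the fiber satisfies
\[
\min_j\big(\Delta_j(C+M\xi)-\Delta_j(C)\big)\le-\kappa\|M\|\le0.
\]
If $C\in\mathcal O$ and all five minors $\Delta_j(C)$ are negative, this shows that the fiber is empty.
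Every matrix in $\mathcal O\cap\mathcal S$ is a limit of such matrices, so it maps to the boundary of $\A$.
The set $\mathcal O\cap\mathcal S$ is open in $\mathcal S$, and it is non-empty because $C^0$ lies in the closure of $\mathcal S$.
\end{proof}

\section{Arbitrary rank}\label{sec:rank}

The second part of Theorem \ref{thm:main} follows from the first by applying the next lemma $k-2$ times.

\begin{lemma}\label{lem:rank}
Let $m\ge1$.
Given a rational positive $n\times(k+m)$ matrix $Z$ and a rational point $Y\in\Gr(k,k+m)$, one can compute in polynomial time a positive matrix $Z'$ and a point $Y'$ such that
\[
Y\in\A_{n,k,m}(Z)\iff Y'\in\A_{n+1,k+1,m}(Z').
\]
\end{lemma}
\begin{proof}
Let $h$ be the column $(\rho,\rho^2,\dots,\rho^n)$, and put
\[
Z'=\begin{pmatrix}Z&h\\0&1\end{pmatrix},\qquad Y'=\begin{pmatrix}Y&0\\0&1\end{pmatrix}.
\]
The maximal minors of $Z'$ that use the last row are minors of $Z$.
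Expand any other along the last column.
The term with the highest power of $\rho$ is positive, and it dominates once $\rho$ exceeds $n$ times the largest ratio of two maximal minors of $Z$.
Such a $\rho$ of polynomial bit length can be computed from the size of $Z$.
So we may assume that $Z'$ is positive.

If $V$ is non-negative and $VZ=Y$, then $V\oplus\RR e_{n+1}$ is non-negative and maps to $Y'$.
Conversely, let $V'$ be non-negative with $V'Z'=Y'$.
There is $u\in V'$ with $uZ'=e_{n+1}Z'$.
If $u\ne e_{n+1}$, then $u-e_{n+1}$ has at least $k+m+1$ sign changes by (F2).
So $u$ has at least $k+m$ sign changes, whereas (F2) allows it at most $k$.
Hence $e_{n+1}\in V'$, and $V'=V\oplus\RR e_{n+1}$ for a non-negative subspace $V$.
Dropping the last coordinate gives $VZ=Y$.
\end{proof}

\begin{remark}\label{rem:fixed}
If $k$ and $m$ are both fixed, membership can be decided in polynomial time.
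Suppose that $CZ=Y$ and that the minors of $C$ have a common weak sign.
Scaling the columns of $C$ by non-negative numbers keeps this property, and $CZ=Y$ imposes $k(k+m)$ linear equations on the scalars.
By Carath\'eodory's theorem we may assume that $C$ has at most $k(k+m)$ non-zero columns.
There are polynomially many possible supports.
Each leads to a system of polynomial inequalities of bounded degree in a bounded number of real unknowns, which can be solved in polynomial time \cite{BPR}.
\end{remark}

Theorem \ref{thm:main} therefore concerns descriptions that are uniform in $m$, while Theorem \ref{thm:chamber} covers each fixed $m\ge9$ for one kind of description.
Our arguments leave the following cases undecided.

\begin{question}
Is there a fixed $m$ for which membership is NP-hard when $k$ is part of the input? Is this so for $m=6$?
\end{question}

\begin{question}
Membership is a sentence in the existential theory of the reals. Is it complete for that theory?
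\end{question}

\end{document}
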